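\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{Uniform bounds for the cohomology of lattices in ${\rm SL}(2,\mathbb{C})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\Gamma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
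\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}\maketitle

\begin{abstract}
We bound the dimension of $H^1(\Delta,E_n)$, where
$E_n=\Sym^n\otimes\overline{\Sym}{}^n$, as both $n$ and the finite index
subgroup $\Delta$ of a lattice $\G\subset\SL(2,\C)$ vary. For fixed $\Delta$,
the bound $O(n^2/\log n)$ of Finis, Grunewald and Tirao has been improved to
$O(n)$ by Fu and by Guerrero S\'anchez and Souza, with an unspecified
dependence on $\Delta$. We prove the bound $O([\G:\Delta](n+1))$ for all
abelian covers, and show that it is optimal in both variables. In the principal
congruence tower at a pair of conjugate primes of degree one we obtain
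$O([\G:\Delta]^{5/6}(n+1))$, so that the saving of Fu in the weight and the
saving of Calegari and Emerton in the level hold simultaneously. The lattice
need not be arithmetic, and the estimates are uniform under twists of bounded
dimension. For the subgroups $\G_0(p^k)$ of a Bianchi group, $p$ split, the
exponent of the index is $3/4$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

If a semisimple Lie group has a discrete series, the cohomology of a lattice
with coefficients in a finite-dimensional representation is governed by the
Euler characteristic. Its expected size is the covolume times the dimension of
the representation. If there is no discrete series, the cohomology is expected
to be much smaller, and one wants to know how much can be saved on each of the
two factors. We study this question for $\SL(2,\C)$, whose irreducible
finite-dimensional representations are
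\[
E_{n_1,n_2}=\Sym^{n_1}\otimes\,\overline{\Sym}{}^{n_2}\qquad(n_1,n_2\ge0).
\]
Only the modules $E_n=E_{n,n}$ carry cuspidal cohomology, and by duality it is
enough to consider degree one. For a subgroup $\Delta$ of finite index in a
fixed lattice $\G$, counting generators gives the trivial estimate
\begin{equation}\label{trivial}
\dim H^1(\Delta,E_n)=O\bigl([\G:\Delta]\,(n+1)^2\bigr).
\end{equation}

Finis, Grunewald and Tirao \cite{FGT} asked how this dimension depends on $n$,
how it depends on $\Delta$, and how the two dependences interact (their
Problems A, D and E). Using the trace formula they proved
$\dim H^1(\G,E_n)=O(n^2/\log n)$ for every lattice. For congruence subgroups,
Marshall \cite{Ma} lowered this to $O(n^{5/3+\varepsilon})$, Hu \cite{Hu} to
$O(n^{3/2+\varepsilon})$, and Fu \cite{Fu} to $O(n)$. Guerrero S\'anchez and
Souza \cite{GS} extended Fu's bound to all lattices. The exponent $1$ cannot be
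lowered, because of base change. In all these results the lattice is fixed,
and the constant depends on it in an unspecified way.

In the other direction $n$ is fixed. Here \cite{FGT} saves a logarithm over
(\ref{trivial}) for the subgroups $\G_0(\fa)$ of a Bianchi group. Calegari and
Emerton \cite{CE} save a power of the index in $p$-adic congruence towers. For
the principal congruence subgroups of level $p^k$ in a Bianchi group their
method gives $O(p^{5k})$, the index being of order $p^{6k}$. Now the constant
depends on $n$.

The bounds of this paper are linear in $n$ and uniform in the subgroup. We state
them in Section \ref{resu}, and describe what remains open in Section
\ref{quest}.

\subsection{Results}\label{resu}

Let $\G$ be any lattice in $\SL(2,\C)$. After conjugation we have
$\G\subset\SL(2,F)$ for a number field $F\subset\C$ (see \cite[Chapter 3]{MR}),
which we take to be stable under complex conjugation. Call a prime ideal $\fp$
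of $F$ above $p$ {\em good} if $F_\fp=\Q_p$ and the entries of all elements of
$\G$ are integral at $\fp$ and at $\bar\fp$. There are infinitely many good
primes, since $\G$ is finitely generated. They satisfy $\fp\ne\bar\fp$, since
$F$ is not real. For
\[
\fa=\fp^{k_1}\bar\fp^{k_2}\qquad(k_1,k_2\ge0)
\]
let $\G(\fa)$ be the group of all $\gamma\in\G$ with $\gamma\equiv1$ modulo
$\fa$. Its index in $\G$ lies between two positive constant multiples of
$p^{3k_1+3k_2}$ (Lemma \ref{open}). Our main result is the following.

\begin{theorem}\label{main}
Let $\G$ be a lattice in $\SL(2,\C)$, let $\fp$ be a good prime and let
$d\ge1$. There is a constant $C=C(\G,\fp,d)$ such that
\[
\dim H^1(\G(\fa),W\otimes E_n)\le
C\,\frac{[\G:\G(\fa)]}{p^{\min(k_1,k_2)}}\,(n+1)
\]
for all $\fa=\fp^{k_1}\bar\fp^{k_2}$, all $n\ge0$ and all complex
representations $W$ of $\G$ of dimension at most $d$.
\end{theorem}

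The case $\fa=(1)$, $W=\C$ is the bound of \cite{Fu,GS}. The uniformity in
$\fa$ and the uniformity in $W$ are new. The first shows that the known savings
in the weight and in the level can be multiplied.

\begin{corollary}\label{tower}
For $\G_k=\G(\fp^k\bar\fp^k)$ we have, uniformly in $k\ge0$ and $n\ge0$,
\[
\dim H^1(\G_k,E_n)=O\bigl([\G:\G_k]^{5/6}\,(n+1)\bigr).
\]
\end{corollary}

This applies in particular to the principal congruence subgroups of level $p^k$
in a Bianchi group, for every split prime $p$. The uniformity in $W$ allows us
to treat covers which need not be defined by congruences, and whose degrees may
involve arbitrary primes. For these we obtain the optimal bound.

\begin{theorem}\label{abelian}
Let $\G$ be a lattice in $\SL(2,\C)$. There is a constant $C$ such that
\begin{equation}\label{abelbound}
\dim H^1(\Delta,E_n)\le C\,[\G:\Delta]\,(n+1)
\end{equation}
for all $n\ge0$ and all normal subgroups $\Delta$ with finite abelian quotient.
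More generally, for a good prime $\fp$ and $\fa=\fp^{k_1}\bar\fp^{k_2}$,
\[
\dim H^1(\Delta\cap\G(\fa),E_n)\le C(\G,\fp,1)\,
\frac{[\G:\Delta\cap\G(\fa)]}{p^{\min(k_1,k_2)}}\,(n+1).
\]
\end{theorem}

\begin{proposition}\label{sharp}
There is a cocompact lattice $\G$ with normal subgroups $\Delta_m$ such that
$\G/\Delta_m\cong\Z/m\Z$ and $\dim H^1(\Delta_m,E_n)\ge m(n+1)$ for all $m\ge1$
and $n\ge0$.
\end{proposition}

Finally let $K$ be an imaginary quadratic field, and let $\G_0(\fa)$ be the group
of matrices in $\SL(2,\cO_K)$ with lower left entry in $\fa$. For the levels
below, the next result improves both upper bounds of \cite{FGT} at once.

\begin{theorem}\label{bianchi}
Let $p\cO_K=\fp\bar\fp$ be a split prime and let $\fn$ be a fixed ideal prime to
$p$. Uniformly in $\fa=\fp^{k_1}\bar\fp^{k_2}$ and $n\ge0$ we have
\[
\dim H^1(\G_0(\fn\fa),E_n)=
O\bigl({\rm N}(\fa)\,p^{-\min(k_1,k_2)/2}\,(n+1)\bigr).
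\]
For $\fa=p^k\cO_K$ this is $O({\rm N}(\fa)^{3/4}(n+1))$.
\end{theorem}

The saving in the level requires both $k_1$ and $k_2$ to grow. For fixed $n$,
power savings for groups of this type are part of the work of Marshall and Hu.

The proofs are $p$-adic. The reduction of such estimates to a single element of
an Iwasawa algebra goes back to Harris \cite{Ha}, see also \cite{FL,CE}. As in
\cite{GS}, we work with matrices over the group ring instead of completed
cohomology. From Fu \cite{Fu} we take the idea of reducing the cyclic module
$\End(E_n)$ modulo $p$, where the Casimir relation and Cayley--Hamilton
relations control its size. Fu works in one completed enveloping algebra, and
needs that the Iwasawa algebra embeds into its central reductions (cf.\
\cite{AW}). We use instead the norms of Schneider and Teitelbaum \cite{ST}, at a
radius which moves with the level and at which two terms of the logarithm
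series have the same size. These critical radii are usually avoided (cf.\
\cite{Sc}). At such a radius the Casimir relation reduces to an Artin--Schreier
cover of the nilpotent cone. No component of this cover is a cone, whereas the
symbol of a given element of the Iwasawa algebra can be made homogeneous. This
replaces the embedding theorem and works at all levels at once. The uniformity
in $W$ comes from a Noetherian induction.

\subsection{Open questions}\label{quest}

Our results are special cases of a statement which we are not able to prove.

\begin{question}
Is there an absolute constant $C$ such that
$\dim H^1(\G,E_n)\le C\,{\rm vol}(\G\backslash\mathbb H^3)\,(n+1)$ for all
lattices $\G$ and all $n$?
\end{question}

By Proposition \ref{sharp} no better bound is possible. The question remains
open even for the finite index subgroups of one lattice. For these it would
suffice to make the constant of Theorem \ref{main} linear in $d$ for
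representations $W$ with finite image. Our proof does not control the
dependence on $d$.

\begin{question}
Does Theorem \ref{main} hold with $\max(k_1,k_2)$ in place of $\min(k_1,k_2)$?
Does Corollary \ref{tower} hold for the principal congruence subgroups of level
$p^k$ in a Bianchi group when $p$ is not split?
\end{question}

For fixed $n$ and $k_2$, a saving of $p^{k_1}$ is known for congruence subgroups
\cite{CE}. We do not claim that the exponents $5/6$ and $3/4$ are optimal. For
$\G_0(p^k)$, base change gives a lower bound with exponent $1/2$ \cite{FGT}.

\section{Iwasawa algebras}\label{iwasawa}

In this section we attach polynomials over a finite field, called symbols, to
the elements of an Iwasawa algebra. Our reference for uniform pro-$p$ groups is
\cite{DDMS}. Throughout, $p$ is any prime, $v$ is the valuation of
$\overline{\Q}_p$ with $v(p)=1$, and $L$ is a finite extension of $\Q_p$ with
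integers $\cO_L$, uniformizer $\pi$ and residue field $\kappa$. None of our
constants will depend on $L$, and we enlarge $L$ whenever necessary.

\subsection{Norms and symbols}\label{norms}

Put
\[
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
h=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
f=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Fix an integer $s\ge3$, and for $k\ge0$ let
$H_k=\exp\bigl(p^{s+k}(\Z_pe+\Z_ph+\Z_pf)\bigr)$. Then $H=H_0$ is an open
uniform subgroup of $\SL(2,\Z_p)$. The group $H_k$ consists of its $p^k$-th
powers, is normal of index $p^{3k}$, and is trivial modulo $p^{k+2}$. The
quotient $H/H_2$ is abelian. For $\bk=(k_1,k_2)$ we set
\[
G=H\times H,\qquad G_\bk=H_{k_1}\times H_{k_2}.
\]
Let $g_1,g_2,g_3$ be the elements $\exp(p^se)$, $\exp(p^sh)$, $\exp(p^sf)$ of the
first factor, and $g_4,g_5,g_6$ the same elements of the second. Write
$b_i=g_i-1$ and $b^\alpha=b_1^{\alpha_1}\cdots b_6^{\alpha_6}$. The multi-index
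$\alpha$ has degree $|\alpha|=\sum\alpha_i$ and bidegree
$(\alpha_1+\alpha_2+\alpha_3,\ \alpha_4+\alpha_5+\alpha_6)$.

We use the following facts from \cite[Chapter 7]{DDMS}, valid for every uniform
group. The Iwasawa algebra over $\Z_p$ is left and right Noetherian. Its
elements are uniquely the series $\sum c_\alpha b^\alpha$ with $c_\alpha\in\Z_p$.
The $N$-th power of its maximal ideal is given by the conditions
$v(c_\alpha)+|\alpha|\ge N$. If $B$ is $\cO_L$ or a quotient of
$\Z_p[[T_1,\dots,T_m]]$, the completed group ring $B[[G]]$ consists likewise of
the series with coefficients in $B$. It is Noetherian, being finite over
$\Z_p[[G]]$ or a quotient of $\Z_p[[\Z_p^m\times G]]$.

Let $w=(w_1,w_2)$ with $0<w_j\le1$, and suppose $w_j=v(\varpi_j)$ with
$\varpi_j\in L$. Write $w(\alpha)$ for the scalar product of $w$ with the
bidegree of $\alpha$. Let $\cA_w$ be the Banach space of all series
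$\delta=\sum c_\alpha b^\alpha$ with $c_\alpha\in L$ and
$v(c_\alpha)+w(\alpha)\to\infty$, with the valuation
\begin{equation}\label{vw}
v_w(\delta)=\min_\alpha\,\bigl(v(c_\alpha)+w(\alpha)\bigr).
\end{equation}
It contains $\cO_L[[G]][1/p]$ as a dense subspace. Let $\cA_w^\circ$ be its unit
ball, and put $x_i=b_i/\varpi_j$ if $g_i$ lies in the $j$-th factor.

\begin{lemma}\label{graded}
The multiplication of $\cO_L[[G]][1/p]$ extends continuously to $\cA_w$. The unit
ball is a subring, and $\cA_w^\circ/\pi\cA_w^\circ$ is the commutative
polynomial ring $\kappa[x_1,\dots,x_6]$. In particular, $\cO_L[[G]]$ has no zero
divisors.
\end{lemma}

\begin{proof}
Consider first one factor, and let $\fm$ be the maximal ideal of $\Z_p[[H]]$. If
$g-1\in\fm^N$ with $N\ge1$, then $g^p-1\in\fm^{N+1}$. Commutators in $H$ are
$p^2$-th powers, so $b_ib_{i'}-b_{i'}b_i\in\fm^3$. Hence
$b^\alpha b^\beta-b^{\alpha+\beta}$ lies in $\fm^{|\alpha|+|\beta|+1}$, and its
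coefficients $c_\gamma\in\Z_p$ satisfy
\[
v(c_\gamma)+w_j|\gamma|\ge w_j\,(v(c_\gamma)+|\gamma|)\ge
w_j\,(|\alpha|+|\beta|+1).
\]
The two factors of $G$ commute. For monomials in all six variables we therefore
get $v_w(b^\alpha b^\beta-b^{\alpha+\beta})>w(\alpha+\beta)$, that is,
$x^\alpha x^\beta\equiv x^{\alpha+\beta}$ modulo $\pi\cA_w^\circ$. The $x^\alpha$
form an orthonormal basis of $\cA_w$, and all assertions follow.
\end{proof}

For $\delta\ne0$ choose $c\in L$ with $v(c)=v_w(\delta)$. The image of $\delta/c$
in $\kappa[x_1,\dots,x_6]$ is the {\em symbol} of $\delta$ at $w$. It is defined
up to a scalar, and its monomials are the $x^\alpha$ for which the minimum in
(\ref{vw}) is attained. A polynomial is {\em bihomogeneous} if all its monomials
have the same bidegree.

\subsection{Critical radii}\label{critical}

For $\bk=(k_1,k_2)$ with $k_j\ge1$ we put
\[
q_j=p^{k_j-1},\qquad w_j=\frac1{q_j(p-1)},
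\]
and choose $\varpi_j$ with $\varpi_j^{q_j(p-1)}=-p$. We write $\cA_\bk$ for the
resulting algebra $\cA_w$ and speak of symbols {\em at level} $\bk$. Note that
$w_j=v(\zeta-1)$ for a primitive $p^{k_j}$-th root of unity $\zeta$.

\begin{lemma}\label{log}
If $g_i$ lies in the $j$-th factor, the element
$y_i=q_j\varpi_j^{-q_j}\log(1+b_i)$ belongs to $\cA_\bk^\circ$. Its image in
$\kappa[x_1,\dots,x_6]$ is $z_i^{q_j}$, where
\[
z_i=x_i-x_i^p.
\]
\end{lemma}

\begin{proof}
The term $b_i^m/m$ has valuation $mw_j-v(m)$, which tends to infinity. Among the
$m$ with $v(m)=r$ it is smallest exactly for $m=p^r$. Passing from $m=p^r$ to
$m=p^{r+1}$ changes it by $p^r/q_j-1$. So the minimum is attained precisely at
$m=q_j$ and $m=pq_j$. By the choice of $\varpi_j$, these two terms contribute
$x_i^{q_j}-x_i^{pq_j}=z_i^{q_j}$ to the image of $y_i$. (For $p=2$ the signs are
immaterial.)
\end{proof}

\subsection{Heights}

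The following invariant controls the symbols of an element at all levels. We
write $\beta\le\alpha$ if $\beta_i\le\alpha_i$ for all $i$.

\begin{definition}
A non-zero element $\sum c_\alpha b^\alpha$ of $\cO_L[[G]]$ has height at most
$\ell$ if for every $\alpha$ there is $\beta\le\alpha$ with $|\beta|\le\ell$ and
$v(c_\beta)\le v(c_\alpha)$.
\end{definition}

\begin{lemma}\label{height}
Let $B$ be as in Section \ref{norms} and let $\delta\in B[[G]]$. There is an
integer $\ell\ge0$ such that for every $L$ and every continuous homomorphism
$\phi:B\to\cO_L$, the element $\phi(\delta)$ is zero or has height at most
$\ell$. In particular, every non-zero element of $\cO_L[[G]]$ has finite height.
\end{lemma}

\begin{proof}
Let $\delta=\sum c_\alpha b^\alpha$. The ideal of the Noetherian ring
$B[X_1,\dots,X_6]$ generated by all $c_\alpha X^\alpha$ is generated by those
with $|\alpha|\le\ell$, for some $\ell$. Comparing coefficients, we see that each
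$c_\alpha$ is a $B$-linear combination of the $c_\beta$ with $\beta\le\alpha$ and
$|\beta|\le\ell$. Now apply $\phi$.
\end{proof}

\begin{lemma}\label{level}
Let $\delta$ have height at most $\ell$, and put $m=(\ell+1)^4$. For all
$k_1,k_2\ge0$ there is $\bk'$ with $k_j<k_j'\le k_j+m$ such that the symbol of
$\delta$ at level $\bk'$ is bihomogeneous of total degree at most $\ell$.
\end{lemma}

\begin{proof}
Since $w_1,w_2>0$, the minimum in (\ref{vw}) is only attained for
$|\alpha|\le\ell$. For a bidegree $\mu$ with $\mu_1+\mu_2\le\ell$ which occurs in
$\delta$, let $v_\mu$ be the least valuation of a coefficient of that bidegree.
The symbol at $w$ is bihomogeneous unless $w$ lies on one of the lines
\[
v_\mu+w\cdot\mu=v_{\mu'}+w\cdot\mu',\qquad\mu\ne\mu'.
\]
There are fewer than $m$ such lines. The $m^2$ allowed values of $\bk'$ give a
grid of points $w$ which is a product of two sets of size $m$, and a line
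contains at most $m$ of them. So some point of the grid lies on none of the
lines.
\end{proof}

\section{Upper bounds for kernels}\label{kernels}

This section contains the main estimate. For $\bn=(n_1,n_2)$ let
$V_\bn=\Sym^{n_1}(L^2)\otimes\Sym^{n_2}(L^2)$, where the $j$-th factor of $G$
acts on the $j$-th tensor factor. For $k_1,k_2\ge0$ put
\[
I(\bk,\bn)=L[G]\otimes_{L[G_\bk]}V_\bn\cong L[G/G_\bk]\otimes V_\bn.
\]
This is a continuous representation of $G$ of dimension
$p^{3k_1+3k_2}(n_1+1)(n_2+1)$, and hence a module over $\cO_L[[G]]$. We shall
bound kernels on it by multiples of
\begin{equation}\label{Phi}
\Phi(\bk,\bn)=p^{3k_1+3k_2}
\left(\frac{n_2+1}{p^{k_1}}+\frac{n_1+1}{p^{k_2}}\right).
\end{equation}

\subsection{A commutative estimate}

In $R=\kappa[x_1,\dots,x_6]$ consider the elements $z_i=x_i-x_i^p$, and set
\[
\Omega_1=z_2^2+z_1z_3,\quad\Omega_2=z_5^2+z_4z_6,\qquad
\fz_1=(z_1,z_2,z_3),\quad\fz_2=(z_4,z_5,z_6).
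\]

\begin{lemma}\label{comm}
Let $P\in R$ be non-zero and bihomogeneous of total degree at most $\ell$. For
all integers $D_1,D_2\ge1$ we have
\[
\dim_\kappa R/(P,\Omega_1,\Omega_2,\fz_1^{D_1},\fz_2^{D_2})\le
2p^{11}\ell\,D_1D_2(D_1+D_2).
\]
\end{lemma}

\begin{proof}
We may take $\kappa$ algebraically closed. Put $\omega(x)=x_2^2+x_1x_3$ for
$x\in\kappa^3$, write $x^p=(x_1^p,x_2^p,x_3^p)$, and let $Z\subset\kappa^3$ be
the surface $\omega(x-x^p)=0$.

We claim that no irreducible component $Z'$ of $Z$ is stable under scalar
multiplication. Suppose that $Z'$ is. Let
$\langle x,x'\rangle=2x_2x_2'+x_1x_3'+x_3x_1'$ be the polar form of $\omega$.
For all $x\in Z'$ and $\lambda\in\kappa^*$ we have
\[
0=\omega(\lambda x-\lambda^px^p)=
\lambda^2\omega(x)-\lambda^{p+1}\langle x,x^p\rangle+\lambda^{2p}\omega(x^p).
\]
The three exponents are distinct, so $\omega(x)$ and $\langle x,x^p\rangle$
vanish on $Z'$. The quadric $\omega=0$ is an irreducible surface, hence equal to
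$Z'$. But at its point $x=(1,u,-u^2)$ we have
$\langle x,x^p\rangle=-(u-u^p)^2$, which is non-zero for $u\notin\F_p$. This
proves the claim.

The closure of $\kappa^*Z'$ is irreducible and strictly larger than $Z'$, so it
is $\kappa^3$. Since $P$ is bihomogeneous and non-zero, it follows that $P$ does
not vanish identically on any component $Z'\times Z''$ of $Z\times Z$.
Translations by $\F_p^6$ permute these components. Therefore
\[
Q=\prod_{u\in\F_p^6}P(x+u)
\]
does not vanish identically on $Z\times Z$. The polynomial $Q$ is a multiple of
$P$ and lies in the ring of translation invariants $R_0=\kappa[z_1,\dots,z_6]$.
Its degree in the $z_i$ is at most $\ell'=p^5\ell$. We have just shown that its
image in $S=R_0/(\Omega_1,\Omega_2)$ is not zero.

Substituting $(u_j^2,u_jt_j,-t_j^2)$ for the $j$-th triple of the $z_i$
identifies $S$ with a subring of $\kappa[u_1,t_1,u_2,t_2]$. So $S$ is a domain,
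and its piece of bidegree $(i_1,i_2)$ in the $z_i$ has dimension
$(2i_1+1)(2i_2+1)$. The quotient $\bar S$ of $S$ by $\fz_1^{D_1}$ and
$\fz_2^{D_2}$ is the sum of the pieces with $i_j<D_j$, and has dimension
$D_1^2D_2^2$. Multiplication by $Q$ maps the sum of the pieces with
$i_j<D_j-\ell'$ injectively into it. Hence
\[
\dim\bar S/Q\bar S\le D_1^2D_2^2-\prod_{j}\max(D_j-\ell',0)^2\le
2\ell'D_1D_2(D_1+D_2).
\]
As $R$ is free of rank $p^6$ over $R_0$, the lemma follows.
\end{proof}

\subsection{The kernel of a single element}

\begin{proposition}\label{single}
There is a constant $C(p,\ell)$ such that for every $\delta\in\cO_L[[G]]$ of
height at most $\ell$, and for all $\bk$ and $\bn$,
\[
\dim\ker\bigl(\delta\mid I(\bk,\bn)\bigr)\le C(p,\ell)\,\Phi(\bk,\bn).
\]
\end{proposition}

\begin{proof}
Let $m$ and $\bk'$ be as in Lemma \ref{level}. The module $I(\bk,\bn)$ is a
direct summand of $I(\bk',\bn)$, and $\Phi(\bk',\bn)\le p^{5m}\Phi(\bk,\bn)$. So
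we may assume that $k_1,k_2\ge1$ and that the symbol $P$ of $\delta$ at level
$\bk$ is bihomogeneous of total degree at most $\ell$. Write $I=I(\bk,\bn)$ and
$V=V_\bn$.

We first extend the action on $I=L[G/G_\bk]\otimes V$ to $\cA_\bk$. If $g_i$ lies
in the $j$-th factor, its eigenvalues on $I$ have the form $\zeta u$ with
$\zeta^{p^{k_j}}=1$ and $u\in1+p^2\Z_p$. Thus $v(\zeta u-1)\ge w_j$, and the
characteristic polynomial of $x_i$ on $I$ has integral coefficients. The powers
of each $x_i$ are therefore bounded in $\End(I)$, and so are the ordered
monomials $x^\alpha$. Hence the action of $\cO_L[[G]]$ extends continuously to
an action of the algebra $\cA_\bk$.

Next we pass to a cyclic module. The module
\[
M=L[G]\otimes_{L[G_\bk]}\End(V)
\]
is a direct sum of $\dim V$ copies of $I$. Since $G_\bk$ acts absolutely
irreducibly on $V$, Burnside's theorem shows that $\nu=1\otimes{\rm id}$
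generates $M$ over $L[G]$. So $M^\circ=\cA_\bk^\circ\nu$ is bounded and spans
$M$, which means that it is an $\cO_L$-lattice. By Lemma \ref{graded},
$\bar M=M^\circ/\pi M^\circ$ is a cyclic $R$-module. A scalar multiple of
$\delta$ preserves $M^\circ$ and acts on $\bar M$ as $P$. The rank of a matrix
cannot increase under reduction, so
\begin{equation}\label{reduction}
\dim V\cdot\dim\ker(\delta\mid I)=\dim_LM/\delta M\le\dim_\kappa\bar M/P\bar M.
\end{equation}

We now find elements of $R$ which annihilate $\bar M$. Consider the first
factor. The element $g_1^{p^{k_1}}$ acts on $I$ as $1\otimes\exp(p^{s+k_1}e)$, so
$\log(1+b_1)$ acts as $1\otimes p^se$. The same holds for $h$ and $f$. Thus the
elements $y_1,y_2,y_3$ of Lemma \ref{log} act as $ce$, $ch$, $cf$ on the tensor
factor $\Sym^{n_1}$, where
\[
c=p^sq_1\varpi_1^{-q_1},\qquad v(c)=s+k_1-1-\frac1{p-1}\ge2.
\]
On $\Sym^{n_1}$ we have $h^2-h+ef=n_1(n_1+2)/4$. So $M$ is annihilated by
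\[
y_2^2+y_1y_3-cy_2-c^2n_1(n_1+2)/4\in\cA_\bk^\circ.
\]
By Lemma \ref{log}, the image of this element in $R$ is $\Omega_1^{q_1}$.

For $0\le i\le n_1+1$, the image of $e^i$ in $\Sym^{n_1}$ is a sum of $n_1+1-i$
eigenspaces of $h$, with eigenvalues $\mu\in\frac12\Z$. Therefore
$\prod_\mu(y_2-c\mu)\cdot y_1^i$ annihilates $M$. As $v(c\mu)>0$, the monomial
$y_2^{n_1+1-i}y_1^i$ annihilates $\bar M$. So does $y_2^{n_1+1-i}y_3^i$, by the
same argument for $f$. On $\bar M$ the $y_i$ commute and $y_1y_3=-y_2^2$. Hence
$\bar M$ is annihilated by every monomial of degree $n_1+1$ in
$z_1^{q_1},z_2^{q_1},z_3^{q_1}$. Every monomial of degree $q_1(n_1+3)$ in
$z_1,z_2,z_3$ is divisible by one of these.

The second factor is treated in the same way. So the cyclic module
$\bar M/P\bar M$ is annihilated by
\[
P,\quad\Omega_1^{q_1},\quad\Omega_2^{q_2},\quad\fz_1^{D_1},\quad\fz_2^{D_2},
\qquad\text{where }D_j=q_j(n_j+3).
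\]
Filtering it by the powers of $\Omega_1$ and then of $\Omega_2$, we obtain
$q_1q_2$ subquotients, each a quotient of the ring in Lemma \ref{comm}. Since
$q_j\le p^{k_j}$ and $D_j\le3p^{k_j}(n_j+1)$, we get
\[
\dim_\kappa\bar M/P\bar M\le2p^{11}\ell\,q_1q_2D_1D_2(D_1+D_2)\le
54\,p^{11}\ell\,\dim V\cdot\Phi(\bk,\bn).
\]
Together with (\ref{reduction}) this proves the proposition.
\end{proof}

The kernels of $b_1$ and of $b_4$ on $I(\bk,\bn)$ have as dimensions the two
summands in (\ref{Phi}). So the element $b_1b_4$ shows that Proposition
\ref{single} is optimal in all four parameters.

\subsection{Matrices with varying coefficients}

An $r\times t$ matrix $A$ over $L[G]$ defines linear maps
$I(\bk,\bn)^t\to I(\bk,\bn)^r$. Call $A$ {\em admissible} if its kernel on
$L[G/G_{(k,k)}]^t$ has dimension $o(p^{6k})$ as $k\to\infty$. No uniformity is
required in this condition, but it implies a uniform estimate.

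\begin{theorem}\label{matrix}
Let $\Sigma\subset G$ be finite and let $r,t\ge1$. There is a constant $C$ such
that
\[
\dim\ker\bigl(A\mid I(\bk,\bn)^t\bigr)\le C\,\Phi(\bk,\bn)
\]
for all $\bk$ and $\bn$, all $L$, and all admissible $r\times t$ matrices $A$
whose entries are $L$-linear combinations of elements of $\Sigma$.
\end{theorem}

\begin{proof}
After scaling, we may assume that all coefficients of $A$ have positive
valuation. We first note that an admissible $A$ annihilates no non-zero column
$u\in\cO_L[[G]]^t$. Indeed, if $Au=0$, then $\xi\mapsto u\xi$ maps
$L[G/G_{(k,k)}]$ into the kernel of $A$. This map has a kernel of dimension
$O(p^{5k})$, by Lemma \ref{height} and Proposition \ref{single} for a non-zero
entry of $u$. That contradicts admissibility.

Let $B_0$ be the power series ring over $\Z_p$ in $rt|\Sigma|$ variables, and let
$\mathbf A$ be the matrix over $B_0[[G]]$ which has these variables as its
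coefficients. Each $A$ is of the form $\phi(\mathbf A)$ for a continuous
homomorphism $\phi:B_0\to\cO_L$. Let $C(\phi)\in[0,\infty]$ be the best constant
in the desired inequality for this matrix. For an ideal $\fq$ of $B_0$, let
$X(\fq)$ be the set of all $\phi$, with varying $L$, for which $\phi(\fq)=0$ and
$\phi(\mathbf A)$ is admissible.

Suppose that the theorem fails. Since $B_0$ is Noetherian, there is an ideal
$\fq$ which is maximal with the property $\sup_{\phi\in X(\fq)}C(\phi)=\infty$.
It is proper. It is also prime, because $cc'\in\fq$ implies
$X(\fq)=X(\fq+(c))\cup X(\fq+(c'))$. Put $B=B_0/\fq$. For finitely many non-zero
elements $\delta_i$ of $B[[G]]$ we have
\begin{equation}\label{generic}
\sup\,\{C(\phi)\mid\phi\in X(\fq),\ \phi(\delta_i)\ne0\text{ for all }i\}=\infty.
\end{equation}
To see this, choose a non-zero coefficient of each $\delta_i$ and let $c\ne0$ be
their product. By the maximality of $\fq$, the numbers $C(\phi)$ with
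$\phi\in X(\fq)$ and $\phi(c)=0$ are bounded.

In particular, the set in (\ref{generic}) is never empty. Since the rings
$\cO_L[[G]]$ have no zero divisors, neither has $B[[G]]$. Being Noetherian on
both sides, $B[[G]]$ then has a skew field of left and right fractions
$\mathcal D$. The matrix $\mathbf A$ is injective on $\mathcal D^t$. Otherwise we
could clear denominators on the right to get a non-zero column $u\in B[[G]]^t$
with $\mathbf Au=0$, and any $\phi\in X(\fq)$ with $\phi(u)\ne0$ would contradict
the first paragraph. So $\mathbf A$ has a left inverse over $\mathcal D$.
Clearing denominators on the left, we find a matrix $\mathbf A'$ over $B[[G]]$
and a non-zero $\delta\in B[[G]]$ with
\[
\mathbf A'\mathbf A=\delta\cdot1_t.
\]
Let $\ell$ be the integer attached to $\delta$ by Lemma \ref{height}. The kernel
of $\phi(\mathbf A)$ is contained in $(\ker\phi(\delta))^t$. By Proposition
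\ref{single}, we get $C(\phi)\le t\,C(p,\ell)$ for all $\phi\in X(\fq)$ with
$\phi(\delta)\ne0$. This contradicts (\ref{generic}).
\end{proof}

\section{Upper bounds for the dimension of $H^1$}\label{dim}

We now apply Theorem \ref{matrix} to the linear system which describes
derivations in terms of a presentation. We treat general lattices first and the
groups $\G_0(\fa)$ afterwards.

\subsection{The dimension of $H^1$: general lattices}

Let $\G$, $F$ and the good prime $\fp$ be as in Section \ref{resu}. Choose a
field isomorphism $\iota:\C\to\overline{\Q}_p$ extending $F\to F_\fp=\Q_p$, and
define
\[
\rho:\G\to\SL(2,\Z_p)\times\SL(2,\Z_p),\qquad
\rho(\gamma)=(\iota\gamma,\iota\bar\gamma).
\]
Under $\iota$ the module $E_{n_1,n_2}$ becomes $V_\bn\otimes\overline{\Q}_p$. The
group $\G(\fp^{k_1}\bar\fp^{k_2})$ is the kernel of the map to
$\SL(2,\Z/p^{k_1})\times\SL(2,\Z/p^{k_2})$ induced by $\rho$.

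\begin{lemma}\label{open}
The closure of $\rho(\G)$ is open. Consequently
$[\G:\G(\fp^{k_1}\bar\fp^{k_2})]$ lies between two positive constant multiples
of $p^{3k_1+3k_2}$.
\end{lemma}

\begin{proof}
By Borel's density theorem, $\rho(\G)$ is Zariski dense in $\SL_2\times\SL_2$. The
Lie algebra of its closure is therefore an ideal of
$\mathfrak{sl}_2(\Q_p)\oplus\mathfrak{sl}_2(\Q_p)$. If this ideal were contained
in one summand, the projection of the compact closure to the other factor would
be finite. But both projections are injective on $\G$.
\end{proof}

We choose the integer $s$ of Section \ref{norms} so large that $G$ lies in this
closure, and put $\G'=\rho^{-1}(G)$ and $\G'_\bk=\rho^{-1}(G_\bk)$. Then $\G'$ is
a torsion-free lattice, and
\[
\G'/\G'_\bk=G/G_\bk,\qquad\G'_\bk\subseteq\G(\fp^{k_1}\bar\fp^{k_2}).
\]

We need one qualitative input. The first $L^2$-Betti number $b_1^{(2)}$ of a
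hyperbolic three-manifold of finite volume is zero \cite{LL}. L\"uck's
approximation theorem, in its twisted form, says that for a finitely presented
group $\G'$, a finite-dimensional complex representation $W$, and a chain of
normal subgroups $N_k$ of finite index with trivial intersection, the quotient
$\dim H^1(N_k,W)/[\G':N_k]$ tends to $b_1^{(2)}(\G')\dim W$ (\cite{BJ,Ja}, see
also \cite[Section 3]{GS}). For each fixed $W$ we obtain
\begin{equation}\label{lueck}
\dim H^1(\G'_{(k,k)},W)=o(p^{6k}),\qquad k\to\infty.
\end{equation}
If $W$ has finite image, (\ref{lueck}) already follows from L\"uck's original
theorem \cite{Lu} for the chain $\G'_{(k,k)}\cap\ker W$. Only this case is used
for Corollary \ref{tower} and Theorems \ref{abelian} and \ref{bianchi}.

\begin{theorem}\label{twoweights}
For every $d$ there is a constant $C$ such that
\[
\dim H^1(\G'_\bk,W\otimes E_{n_1,n_2})\le C\,\Phi(\bk,\bn)
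\]
for all $\bk$, all $\bn$ and all complex representations $W$ of $\G'$ of
dimension $d$.
\end{theorem}

\begin{proof}
We transport $W$ by $\iota$. As $\G'$ is finitely generated, the result is defined
over a finite extension $L$ of $\Q_p$. By Shapiro's lemma we have to bound
$\dim H^1(\G',U)$ for $U=W\otimes I(\bk,\bn)$.

Fix a presentation of $\G'$ with generators $\gamma_1,\dots,\gamma_t$ and $r$
relators, where $\gamma_1\ne1$. Let $\Der_1(U)$ be the space of derivations
$\G'\to U$ which vanish at $\gamma_1$. The values of such derivations on the
generators form the kernel on $U^t$ of a fixed $(r+1)\times t$ matrix over
$\Z[\G']$. There is one row for each relator and one for the condition at
$\gamma_1$. Choose a basis of $W$, and replace each group element $\gamma$ in
this matrix by the $d\times d$ block $W(\gamma)\otimes\rho(\gamma)$. This gives a
matrix $A_W$ over $L[G]$ with
\[
\Der_1(U)\cong\ker\bigl(A_W\mid I(\bk,\bn)^{td}\bigr).
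\]
It does not depend on $\bk$ or $\bn$. Its size depends only on $d$, and its
entries are supported on a finite subset of $G$ which does not depend on $W$.

Taking inner derivations and evaluating at $\gamma_1$, we get the exact sequence
\[
0\to U^{\G'}\to U^{\gamma_1}\to\Der_1(U)\to H^1(\G',U)\to U/(\gamma_1-1)U.
\]
The spaces $U^{\gamma_1}$ and $U/(\gamma_1-1)U$ have the same dimension. Hence
\begin{equation}\label{compare}
\dim H^1(\G',U)-\dim U^{\G'}\le\dim\Der_1(U)\le
\dim H^1(\G',U)+\dim U^{\gamma_1}.
\end{equation}

Take first $\bn=(0,0)$ and $\bk=(k,k)$. If $m_k$ is the order of $\gamma_1$ in
$G/G_{(k,k)}$, then $\dim U^{\gamma_1}\le d\,p^{6k}/m_k$. Since $\gamma_1$ has
infinite order, $m_k$ tends to infinity. By (\ref{lueck}) and the right-hand
inequality in (\ref{compare}), the matrix $A_W$ is admissible.

Theorem \ref{matrix} now gives $\dim\Der_1(U)\le C\,\Phi(\bk,\bn)$ for all $\bk$
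and $\bn$, with $C$ independent of $W$. Moreover
$U^{\G'}\cong\Hom_{\G'_\bk}(W^*,V_\bn)$ has dimension at most $d$, because $V_\bn$
is absolutely irreducible under $\G'_\bk$. Since $\Phi\ge1$, the left-hand
inequality in (\ref{compare}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{tower}]
In characteristic zero, restriction to a subgroup of finite index is injective
on cohomology. So Theorem \ref{twoweights} with $n_1=n_2=n$ gives
\[
\dim H^1(\G(\fa),W\otimes E_n)\le2C\,p^{3k_1+3k_2-\min(k_1,k_2)}(n+1).
\]
Both statements now follow from Lemma \ref{open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
The group $\G(\fa)/(\Delta\cap\G(\fa))$ embeds into the finite abelian group
$\G/\Delta$. Each of its characters $\chi$ therefore extends to $\G$. By
Shapiro's lemma,
\[
H^1(\Delta\cap\G(\fa),E_n)\cong\bigoplus_\chi H^1(\G(\fa),\chi\otimes E_n).
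\]
There are $[\G(\fa):\Delta\cap\G(\fa)]$ summands, and Theorem \ref{main} with
$d=1$ applies to each of them. The case $\fa=(1)$ is (\ref{abelbound}).
\end{proof}

\subsection{The dimension of $H^1$: the groups $\G_0(\fa)$}

Following Marshall \cite{Ma}, we conjugate $\G_0(\fa)$ to a group of matrices
which are diagonal modulo a square root of $\fa$. We then need to bound
invariants of the diagonal subgroup $T$ of $\SL(2,\Z_p)$. Say that an
irreducible complex representation of $\SL(2,\Z_p)$ has {\em level} $i$ if $i$
is the least integer for which it factors through $\SL(2,\Z/p^i)$.

\begin{lemma}\label{torus}
If $\sigma$ has level $i$, then $\dim\sigma^T\le16\,p^{1-i}\dim\sigma$.
\end{lemma}

\begin{proof}
This is trivial for $i\le1$. Let $i\ge2$, and work in $\SL(2,\Z/p^i)$. The kernel
$J$ of reduction modulo $p^{i-1}$ is normal and acts non-trivially, so
$\sigma^J=0$. Let $N_\pm\cong\Z/p^i$ be the upper and lower unipotent subgroups,
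and let $J_\pm\subset N_\pm$ be their subgroups of order $p$. Then $J$ is
generated by $J_+$, $J_-$ and $J\cap T$. Hence $\sigma^T$ embeds into
$\sigma_+^T\oplus\sigma_-^T$, where $\sigma_\pm=\sigma/\sigma^{J_\pm}$.

Only faithful characters of $N_\pm$ occur in $\sigma_\pm$. The group
$T\cong(\Z/p^i)^*$ permutes these characters with stabilizer $\{u\mid u^2=1\}$,
which has order at most $4$. Its orbits therefore have length at least $p^i/8$.
An invariant vector is determined by one component in each orbit, so
$\dim\sigma_\pm^T\le8p^{-i}\dim\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bianchi}]
Increasing $k_1$ and $k_2$ by less than twice the class number of $K$, we may
assume that $k_j=2l_j$ and that $\fp^{l_1}\bar\fp^{l_2}=(\eta)$ is principal. Put
$\G=\G_0(\fn)$. Conjugation by ${\rm diag}(\eta,1)$ carries $\G_0(\fn\fa)$ to the
group of those elements of $\G$ which are diagonal modulo $\eta$. By strong
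approximation,
\[
\G/\G(\fp^{l_1}\bar\fp^{l_2})=\SL(2,\Z/p^{l_1})\times\SL(2,\Z/p^{l_2}).
\]
This group acts on $\mathcal H=H^1(\G(\fp^{l_1}\bar\fp^{l_2}),E_n)$, and
$H^1(\G_0(\fn\fa),E_n)\cong\mathcal H^{T\times T}$.

Let $\mathcal H_{i,j}$ be the sum of the irreducible constituents
$\sigma\otimes\sigma'$ of $\mathcal H$ in which $\sigma$ has level $i$ and
$\sigma'$ has level $j$. It embeds into $H^1(\G(\fp^i\bar\fp^j),E_n)$. By Theorem
\ref{main} and Lemma \ref{torus},
\[
\dim\mathcal H_{i,j}^{T\times T}=
O\bigl(p^{-i-j}\,p^{3i+3j-\min(i,j)}(n+1)\bigr)=
O\bigl((p^{i+2j}+p^{2i+j})(n+1)\bigr).
\]
Summing over $i\le l_1$ and $j\le l_2$, we obtain
$O(p^{2l_1+2l_2-\min(l_1,l_2)}(n+1))$. Since ${\rm N}(\fa)=p^{2l_1+2l_2}$, this
is the assertion.
\end{proof}

\section{Cohomology of doubles}\label{doubles}

In this section we show that (\ref{abelbound}) is optimal. The lower bound comes
from the Lefschetz number of a reflection, a standard method which Rohlfs
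\cite{Ro} applied to the Bianchi groups.

Let $N$ be a compact connected orientable hyperbolic three-manifold with
non-empty totally geodesic boundary (see \cite{KM} for examples). Then
$\chi(N)=\chi(\partial N)/2\le-1$, and the double $DN$ is a closed hyperbolic
manifold.

\begin{lemma}\label{lefschetz}
We have $\dim H^1(DN,E_n)\ge|\chi(N)|\,(n+1)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
The module $E_n$ extends from $\PSL(2,\C)$ to the full isometry group of
$\mathbb H^3$, with complex conjugation acting by the linear map which
interchanges the two tensor factors. Every reflection in a plane is conjugate to
complex conjugation, and so has trace $n+1$. Let $\tau$ be the reflection of
$DN$ in $\partial N$. Computing traces on the cochains of a doubled cell
decomposition, we find
\[
\sum_i(-1)^i\tr\bigl(\tau\mid H^i(DN,E_n)\bigr)=
\chi(\partial N)(n+1)=-2|\chi(N)|(n+1).
\]
The degrees $0$ and $3$ together contribute $0$ if $n>0$ and $2$ if $n=0$. Hence
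$\dim H^1+\dim H^2\ge2|\chi(N)|(n+1)$. The two dimensions are equal by Poincar\'e
duality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Since $\chi(N)<0$, there is a surjection $\pi_1(N)\to\Z$. Let $\G$ be the inverse
image of $\pi_1(DN)$ in $\SL(2,\C)$. The folding map $DN\to N$ gives a surjection
$\G\to\Z$, and we let $\Delta_m$ be the inverse image of $m\Z$. The corresponding
cover of $DN$ is the double of the $m$-fold cyclic cover $N_m$ of $N$. As
$|\chi(N_m)|\ge m$, the assertion follows from Lemma \ref{lefschetz}.
\end{proof}

\end{document}
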